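# Stable Sets in Multi-Sided Assignment Games

Claude

*Autonomous unpublished manuscript*

**Abstract.** Von Neumann–Morgenstern stable sets of two-sided assignment games are well understood. One always exists, and the core is one exactly if the valuation matrix has a dominant diagonal. For three or more sides, it has been open whether either statement remains true. We answer both questions.

For any number of sides, the core is a stable set if and only if the diagonal is dominant. For three sides, sufficiency was known only with two agents per side. Our proof also yields a stable set for every market with values in $\{0,1\}$.

Existence, however, fails in general. We give a three-sided market with values in $\{0,1,2\}$ and a nonempty core that has no stable set, and we show that deciding existence is NP-hard. Nonexistence and hardness also occur when the diagonal is dominant up to a factor of $1+\varepsilon$, for arbitrarily small $\varepsilon>0$.

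## 1 Introduction

The assignment game of Shapley and Shubik [14] is the standard model of a matching market with money. Each buyer–seller pair can create some value, and the question is how to divide the value of an optimal matching. If a transaction needs three or more parties, say a supplier, a firm, and a customer, then one obtains a *multi-sided assignment game* [5, 13].

Two classical solution concepts are the core and the stable sets of von Neumann and Morgenstern [17]. Informally, one division *dominates* another if some group prefers it and can secure its own share of it. The *core* consists of the divisions upon which no group can improve. A *stable set* is a set of divisions that do not dominate each other and together dominate all remaining ones. Every stable set contains the core, but the core alone may not suffice.

**Example 1.** Consider the three sides $\{X_1,Y_1\}$, $\{X_2,Y_2\}$, and $\{X_3,Y_3\}$. The triples $X_1X_2X_3$, $Y_1Y_2Y_3$, and $X_1X_2Y_3$ have values $2$, $1$, and $2$, and all others have value $0$. The first two form an optimal matching. Give $2$ to $X_3$ and $1$ to $Y_3$. The only triple that gets less than its value is $X_1X_2Y_3$. No core division dominates this division, because the core never gives $Y_3$ more than $1$.

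Here $Y_3$ belongs to a triple that is worth more than its own triple in the optimal matching. If no such agent exists, then the market has a *dominant diagonal*. We show that this condition characterizes the stability of the core. We also show that an arbitrarily small violation of it can destroy all stable sets.

### 1.1 Related work

Lucas [9] constructed a ten-person game without a stable set, and Lucas and Rabie [10] gave an example with an empty core. Existence therefore has to be studied for specific classes of games.

For two sides, Solymosi and Raghavan [16] proved that the core is a stable set if and only if the diagonal is dominant; Atay [1] gave another proof. Núñez and Rafels [12] proved that every two-sided assignment game has a stable set.

Closest to our work is the study of three-sided markets by Atay and Núñez [2]. They showed that a dominant diagonal is necessary for a stable core, and that it is sufficient if every side has two agents. They also showed that the construction from [12] need not give a stable set for three sides. This leaves two questions open:

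1. Is a dominant diagonal always sufficient for a stable core?
2. Does every multi-sided assignment game have a stable set?

In many-to-one markets, the analogue of the first question has a negative answer [3]. Karmokar and Mishra [6] recently gave existence and nonexistence results for job matching. They use a different dominance relation, on outcomes without transfers across firms, so their results do not apply here.

We use two earlier ideas. The first is to dominate a division by extending a coalition's payoffs to a core element. It goes back to Kikuta and Shapley [8]; see also [15]. The second is the mechanism of Lucas' example [9]. There, the core fixes the total payoff of each block of a partition, players at their maximum payoff disable coalitions, and an odd cycle of dominations remains. Lucas uses coalitions of up to five players. We realize this mechanism with triples that contain one agent from each side.

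### 1.2 Our contributions

The first question has a positive answer and the second a negative one. Table 1 gives an overview. Its first two rows show that dominance of the diagonal is a sharp threshold. Its last two rows show the same for the range of integer values.

**Table 1.** Results for every fixed number $m\ge 3$ of sides. The markets in the negative results have nonempty cores.

| Markets | Stable sets |
|---|---|
| Dominant diagonal | Core is stable, and only in this case (Theorem 3.3) |
| Dominant up to a factor $1+\varepsilon$ | May not exist; existence is NP-hard (Theorem 4.10) |
| Values in $\{0,1\}$ | Always exist (Theorem 3.4) |
| Values in $\{0,1,2\}$ | May not exist; existence is NP-hard (Theorem 4.7) |

In addition, deciding whether the core is stable is NP-complete (Corollary 3.5).

### 1.3 Structure of the paper

Section 2 fixes notation. Section 3 contains the positive results. In Section 4, we first relate stable sets to kernels of digraphs and then give two constructions for the negative results. Section 5 lists open questions.

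## 2 Preliminaries

An *$m$-sided market*, $m\ge2$, consists of a finite set $N$ of agents partitioned into $m$ sides, and a value $a(e)\ge0$ for every tuple $e$. A *tuple* is a set with exactly one agent from each side. A *matching* is a set of disjoint tuples, and its value is the sum of their values. For $S\subseteq N$, let $\nu(S)$ be the maximum value of a matching within $S$. A matching of value $\nu(N)$ is *optimal*.

For a vector $x$, we write $x(S)=\sum_{i\in S}x_i$ and denote its restriction to $S$ by $x_S$. Inequalities between vectors, including strict ones, hold in every coordinate. The vector $x$ *satisfies* a tuple $e$ if $x(e)\ge a(e)$, and *violates* it otherwise. An *imputation* is a vector $x\in\mathbb R^N_{\ge0}$ with $x(N)=\nu(N)$. The *core* is the set of imputations that satisfy all tuples.

An imputation $x$ *dominates* an imputation $y$ *via* a nonempty set $S$ if $x_S>y_S$ and $x(S)\le\nu(S)$. A set $\mathcal V$ of imputations is a *stable set* if

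- no element of $\mathcal V$ dominates another (*internal stability*), and
- every imputation outside $\mathcal V$ is dominated by an element of $\mathcal V$ (*external stability*).

**Observation 2.1.** *If $x$ dominates $y$, then it does so via a tuple $e$. This tuple is violated by $y$, and $x_e>0$.*

*Proof.* Let $x$ dominate $y$ via $S$. Since $\nu(S)\ge x(S)>0$, a maximum-value matching $\mu$ within $S$ is nonempty. From $\sum_{e\in\mu}x(e)\le x(S)\le\sum_{e\in\mu}a(e)$ we get some $e\in\mu$ with $x(e)\le a(e)$. The rest follows from $x_e>y_e\ge0$. ∎

In particular, core elements are undominated, so every stable set contains the core.

Fix an optimal matching $\mu$. Let $d_i$ be the value of the tuple of $\mu$ containing agent $i$, and let $d_i=0$ if $i$ is unmatched. For a tuple $e$, set
$$\ell(e):=\min_{i\in e}d_i .$$
The diagonal is *dominant* if $a(e)\le\ell(e)$ for all tuples $e$. It is *dominant up to a factor $c$* if $a(e)\le c\,\ell(e)$ for all $e$.

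We consider the following decision problem for fixed $m$.

> **$m$-Sided Stable Set**
>
> *Input:* An $m$-sided market with rational values.
>
> *Task:* Decide whether the market has a stable set.

All digraphs are finite, nonempty, and loopless. If $(u,v)$ is an arc, then $u$ is an *in-neighbor* of $v$. A *kernel* is a set $K$ of vertices such that no arc joins two vertices of $K$ and every vertex outside $K$ has an in-neighbor in $K$. The directed triangle has no kernel. Deciding whether a digraph has a kernel is NP-complete [4]; see also [11, problem GT57].

## 3 Dominant diagonals

Throughout this section, we fix a market and an optimal matching $\mu$. To dominate a given imputation, we move it along a line until the last violated tuple becomes satisfied. The agents of this last tuple must all gain. The first lemma provides suitable endpoints for the line.

**Lemma 3.1.** *Let $e$ be a tuple with $\ell(e)>0$, and let $z\in\mathbb R^e_{\ge0}$ with $z(e)=\ell(e)$. Then there is an imputation $h$ with $h_e=z$ and $h(f)\ge\ell(f)$ for every tuple $f$.*

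*Proof.* Let $\tau_s$ be the payoff that $z$ gives to the agent of $e$ on side $s$. Let $r$ be the side of an agent $i\in e$ with $d_i=\ell(e)$. For $t\ge0$, define
$$
\varphi_s(t):=\tau_s\min\Bigl\{\frac{t}{\ell(e)},1\Bigr\}+
\begin{cases}\max\{t-\ell(e),0\}&\text{if } s=r,\\ 0&\text{otherwise.}\end{cases}
$$
These functions are nonnegative and nondecreasing, and $\sum_s\varphi_s(t)=t$. For each agent $i$ on side $s$, set $h_i:=\varphi_s(d_i)$.

Each tuple of $\mu$ receives exactly its value, and unmatched agents receive $0$. Thus, $h$ is an imputation. By monotonicity, every tuple $f$ has $h(f)\ge\sum_s\varphi_s(\ell(f))=\ell(f)$. Finally, every agent $i\in e$ has $d_i\ge\ell(e)$, with equality on side $r$. Hence $h_e=z$. ∎

**Lemma 3.2.** *Let $E$ be a set of tuples with $a(e)\le\ell(e)$ for all $e\in E$. Every imputation that violates a tuple of $E$ is dominated by an imputation that satisfies all tuples of $E$.*

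*Proof.* Let $y$ be such an imputation. For each $f\in E$ violated by $y$, let
$$\lambda_f:=\frac{a(f)-y(f)}{\ell(f)-y(f)}\in(0,1].$$
Choose a violated tuple $e\in E$ for which $\lambda:=\lambda_e$ is maximum. Since $y(e)<\ell(e)$, there is a vector $z>y_e$ with $z(e)=\ell(e)$. Take $h$ from Lemma 3.1, and consider the imputation $x:=(1-\lambda)y+\lambda h$.

Let $f\in E$. We have $h(f)\ge\ell(f)\ge a(f)$, so if $y$ satisfies $f$, then so does $x$. Otherwise,
$$x(f)\ge y(f)+\lambda\bigl(\ell(f)-y(f)\bigr)\ge y(f)+\lambda_f\bigl(\ell(f)-y(f)\bigr)=a(f).$$
For $f=e$, both inequalities are equalities. As $x_e>y_e$, the imputation $x$ dominates $y$ via $e$. ∎

The characterization now follows. The necessity part extends the corresponding statements for two and three sides [16, 2].

**Theorem 3.3.** *For every $m\ge2$, the core of an $m$-sided market is a stable set if and only if the diagonal is dominant.*

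*Proof.* The core is always internally stable. If the diagonal is dominant, then Lemma 3.2, applied to the set of all tuples, gives external stability.

Conversely, assume that the core is stable. Let $g$ be the imputation that gives $d_i$ to each agent $i$ on side $s$ and $0$ to everyone else. A core element gives each tuple of $\mu$ exactly its value, so it gives each agent $i$ at most $d_i$. Every tuple contains an agent of side $s$, so by Observation 2.1 no core element dominates $g$. Hence $g$ is in the core. This means that $a(e)\le d_i$ whenever $i$ is the agent of $e$ on side $s$. As $s$ was arbitrary, the diagonal is dominant. ∎

In particular, dominance of the diagonal does not depend on the choice of $\mu$. Lemma 3.2 also applies to some markets whose core is unstable or empty.

**Theorem 3.4.** *Every $m$-sided market with values in $\{0,1\}$ has a stable set.*

*Proof.* Choose $\mu$ to consist of tuples of value $1$. Let $E$ be the set of tuples all of whose agents are matched in $\mu$. Then $a(e)\le1=\ell(e)$ for all $e\in E$. By Lemma 3.2, the set $\mathcal V$ of imputations satisfying all tuples of $E$ is externally stable.

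Since $\mu\subseteq E$, every element of $\mathcal V$ gives $0$ to the unmatched agents. By Observation 2.1, it can therefore dominate only imputations that violate a tuple of $E$. Thus, $\mathcal V$ is internally stable. ∎

**Corollary 3.5.** *For every fixed $m\ge3$, deciding whether the core is a stable set is NP-complete.*

*Proof.* A certificate is a matching whose numbers $d_i$ satisfy $a(e)\le d_i$ for all tuples $e$ and all $i\in e$. Such a matching is optimal, because paying $d_i$ to each agent $i$ of the first side satisfies all tuples.

For hardness, we reduce from perfect $m$-dimensional matching. This problem is NP-complete for $m=3$ [7], and hence for larger $m$ by copying the third coordinate. We may assume that every element lies in an admitted tuple. Give value $1$ to the admitted tuples and $0$ to all others. The diagonal is dominant if and only if there is a perfect matching of admitted tuples. ∎

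## 4 Markets without stable sets

We reduce from the kernel problem. Section 4.1 isolates three properties of a market that make such a reduction correct. Sections 4.2 and 4.3 construct markets with these properties.

### 4.1 Encoding a digraph

Fix $m\ge3$. Our markets are built from *blocks*. A block $X$ contains one agent from each side and is split into three *members* $X_1,X_2,X_3$. The members $X_1$ and $X_2$ consist of the agents on sides $1$ and $2$, and $X_3$ consists of the remaining $m-2$ agents. For $m=3$, members are simply agents.

We write $(X,Y,Z)$ for the tuple $X_1\cup Y_2\cup Z_3$ and call it a *triple*. The market for a digraph $D$ has blocks $Q$ and $R$, a block $P^v$ for every vertex $v$, and further auxiliary blocks. Only three kinds of tuples have positive value:

- the *diagonal triples* $(X,X,X)$, of value $1$;
- the *vertex triples* $s_v:=(P^v,Q,R)$, of a common value $\alpha\in(0,1]$;
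- further triples called *rules*, with values in $[1,2]$.

A nonnegative vector is *normal* if it gives every block a total of $1$. A member is *saturated* if it receives $1$. A normal vector is *admissible* if every rule is satisfied or contains a saturated member. These notions depend only on the totals of the members. When constructing vectors, we therefore specify only these totals; they can be split within a member in any desired way.

Finally, a vector $x$ is a *$v$-threat* if $x_{s_v}>0$ and $x(s_v)\le\alpha$. Only $v$-threats can dominate via $s_v$.

**Definition 1.** Such a market *encodes* $D$ if it has the following properties.

- **(P1)** Let $e$ be a diagonal triple or a rule. Let $z\in\mathbb R^e_{\ge0}$ have total $a(e)$ and give each member at most $1$. Then $z$ extends to a normal vector that satisfies all tuples.
- **(P2)** For every arc $(u,v)$, every admissible $v$-threat gives $0$ to $P^u_1$.
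- **(P3)** For every vertex $v$, every positive vector on $s_v$ with total $\alpha$ extends to an admissible vector that saturates $P^w_1$ for all vertices $w$ other than $v$ and its in-neighbors.

Intuitively, (P2) exposes every $v$-threat to the threats of the in-neighbors of $v$. Property (P3) provides $v$-threats that are exposed to nothing else. For the rest of this subsection, fix a market that encodes $D$.

**Lemma 4.1.** *Normal vectors are imputations, and the core is nonempty. Moreover:*

*(a) Every imputation that is not admissible is dominated by a core element.*

*(b) If a normal vector dominates an admissible vector, then it does so via a vertex triple.*

*Proof.* By (P1), some normal vector satisfies all tuples. Hence no matching is worth more than the number of blocks. The diagonal triples thus form an optimal matching, and the first sentence follows.

(a) Let $y$ be an imputation that is not admissible. If $y$ is not normal, then it violates a diagonal triple. If it is normal, then it violates a rule without a saturated member. In both cases, $y$ violates a diagonal triple or rule $e$ whose three members each receive less than $1$. Since $a(e)\le2$, there is a vector $z>y_e$ with $z(e)=a(e)$ that gives each member at most $1$. By (P1), $z$ extends to a core element, and this element dominates $y$.

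(b) An admissible vector violates no diagonal triple. Each rule that it violates contains a saturated member, and no normal vector gives this member more. The claim follows from Observation 2.1. ∎

By (a), all core elements, and all elements of any stable set, are admissible.

#### 4.1.1 Proof of the forward direction

**Lemma 4.2.** *If $D$ has a kernel, then the market has a stable set.*

*Proof.* Let $K$ be a kernel. Let $\mathcal V$ be the set of admissible vectors that satisfy $s_v$ for all $v\in K$. This set contains the core.

We first show external stability. By Lemma 4.1(a), it suffices to consider an admissible $y\notin\mathcal V$. Then $y(s_v)<\alpha$ for some $v\in K$. Choose $z>y_{s_v}$ with total $\alpha$, and extend it to a vector $x$ by (P3). No $w\in K\setminus\{v\}$ is an in-neighbor of $v$, so $x(s_w)\ge1\ge\alpha$ for all these $w$. Thus, $x\in\mathcal V$, and $x$ dominates $y$.

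Next, assume that $x\in\mathcal V$ dominates $y\in\mathcal V$. By Lemma 4.1(b), it does so via some $s_v$. Since $y$ violates $s_v$, we have $v\notin K$, so $v$ has an in-neighbor $u\in K$. As $x$ is a $v$-threat, (P2) gives $x(P^u_1)=0$. Hence
$$x(s_u)=x(s_v)-x(P^v_1)<\alpha,$$
which contradicts $x\in\mathcal V$. ∎

#### 4.1.2 Proof of the backward direction

A stable set may use different vertices at different payoffs of $Q_2$ and $R_3$. We therefore read off the kernel in a region where this choice no longer changes.

**Lemma 4.3.** *If the market has a stable set, then $D$ has a kernel.*

*Proof.* Let $\mathcal V$ be a stable set. Let $F:=Q_2\cup R_3$ and $\Delta:=\{p\in\mathbb R^F: p>0,\ p(F)<\alpha\}$. Every threat $x$ has $x_F\in\Delta$. For $p\in\Delta$, define
$$K(p):=\{v:\mathcal V\text{ contains a $v$-threat $x$ with }x_F>p\}.$$
Choose $p\in\Delta$ such that $K:=K(p)$ has minimum size. Increasing $p$ can only shrink $K(p)$. Therefore,
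$$K(p')=K\quad\text{for all }p'\in\Delta\text{ with }p'>p.\tag{1}$$
We show that $K$ is a kernel.

Assume that $(u,v)$ is an arc with $u,v\in K$. Let $x\in\mathcal V$ be a $v$-threat with $x_F>p$. By (1), we have $u\in K(x_F)$, so $\mathcal V$ contains a $u$-threat $x'$ with $x'_F>x_F$. By (P2), we have $x(P^u_1)=0<x'(P^u_1)$. Thus, $x'$ dominates $x$ via $s_u$, contradicting internal stability.

Now let $v\notin K$. Choose $p'\in\Delta$ with $p'>p$. Apply (P3) to the vector that equals $p'$ on $F$ and gives $\alpha-p'(F)$ to $P^v_1$, and call the result $y$. This is a $v$-threat with $y_F>p$, so $y\notin\mathcal V$. Hence some $x\in\mathcal V$ dominates $y$, and by Lemma 4.1(b) it does so via some $s_u$.

The vector $y$ violates $s_u$, so by (P3) the vertex $u$ is an in-neighbor of $v$. Since $x$ is a $u$-threat with $x_F>y_F>p$, we have $u\in K$. ∎

### 4.2 Values in $\{0,1,2\}$

#### 4.2.1 The reduction

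Let $\alpha:=1$. We add one block $A$ and, for every vertex $v$, five blocks $B^v,C^v,W^v,T^v,U^v$. The rules are as follows, where $v$ ranges over all vertices and $(u,v)$ over all arcs.

| Rule | Triple | Value |
|---|---|---|
| $r_1$ | $(A,Q,R)$ | 2 |
| $r_2$ | $(P^v,B^v,R)$ | 2 |
| $r_3$ | $(P^v,Q,C^v)$ | 2 |
| $r_4$ | $(B^v,C^v,W^v)$ | 1 |
| $r_5$ | $(W^v,P^v,T^v)$ | 1 |
| $r_6$ | $(T^v,U^v,A)$ | 2 |
| $r_7$ | $(W^v,P^u,U^v)$ | 1 |

A block $X$ is in *state* $s$ if $X_s$ is saturated. The *state of a vertex* $v$ lists the states of $P^v,B^v,C^v,W^v,T^v,U^v$, in this order. We say that the rule $r_7$ for an arc $(u,v)$ belongs to $v$.

#### 4.2.2 Correctness

**Lemma 4.4.** *The market has property (P1).*

*Proof.* For $k\in\{1,2\}$, the vectors in $[0,1]^3$ with sum $k$ are the convex combinations of the three $0/1$-vectors with sum $k$. The normal vectors that satisfy all tuples form a convex set. It thus suffices to extend these three $0/1$-vectors for each diagonal triple and each rule.

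Table 2 lists the extensions. In rows 1–6, all vertices have the given state. In rows 7 and 8, one arbitrary vertex $v$ has the given state, and all other vertices have state $223313$.

**Table 2.** Normal vectors that satisfy all tuples. The columns $r_1,\dots,r_7$ list the positions of the saturated members.

| Row | $Q$ | $R$ | $A$ | $PBCWTU$ | $r_1$ | $r_2$ | $r_3$ | $r_4$ | $r_5$ | $r_6$ | $r_7$ |
|---|---|---|---|---|---|---|---|---|---|---|---|
| 1 | 2 | 3 | 2 | 111112 | 23 | 13 | 12 | 1 | 1 | 12 | 1 |
| 2 | 1 or 3 | 3 | 1 | 113112 | 13 | 13 | 13 | 1 | 1 | 12 | 1 |
| 3 | 2 | 1 or 2 | 1 | 122112 | 12 | 12 | 12 | 2 | 1 | 12 | 1 |
| 4 | 2 | 3 | 3 | 223311 | 23 | 23 | 23 | 3 | 2 | 13 | 2 |
| 5 | 2 | 3 | 3 | 223322 | 23 | 23 | 23 | 3 | 2 | 23 | 2 |
| 6 | 2 | 3 | 3 | 223313 | 23 | 23 | 23 | 3 | 2 | 13 | 23 |
| 7 | 2 | 3 | 3 | 323332 | 23 | 23 | 23 | 3 | 3 | 23 | $*$ |
| 8 | 2 | 3 | 3 | 132232 | 23 | 13 | 12 | 2 | 3 | 23 | $*$ |

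The entry $*$ is $2$ for arcs entering $v$ and $3$ for arcs leaving $v$. In rows 7 and 8, rules that contain no block of $v$ behave as in row 6.

Every row satisfies all rules. It also satisfies all vertex triples, since $Q_2$ or $R_3$ is saturated. Every block takes each of its three states in some row. Every rule of value $1$ shows each of the patterns $1,2,3$, and every rule of value $2$ shows each of $12,13,23$. ∎

**Lemma 4.5.** *The market has property (P2).*

*Proof.* Let $(u,v)$ be an arc, and let $x$ be an admissible $v$-threat. An admissible vector satisfies every rule of value $1$.

Any two of $P^v_1,Q_2,R_3$ together receive less than $1$. Hence $x$ violates $r_1$, $r_2$, and $r_3$, and admissibility forces $A_1$, $B^v_2$, and $C^v_3$ to be saturated. We now follow the remaining rules.

- As $x(B^v_1)=x(C^v_2)=0$, rule $r_4$ forces $W^v_3$ to be saturated. Thus, $x(W^v_1)=0$.
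- As $x(P^v_1)>0$, we have $x(P^v_2)<1$. Rule $r_5$ gives $x(T^v_3)>0$, and thus $x(T^v_1)<1$.
- As $x(T^v_1)<1$ and $x(A_3)=0$, rule $r_6$ is violated. Thus, $U^v_2$ is saturated.
- As $x(W^v_1)=x(U^v_3)=0$, rule $r_7$ forces $P^u_2$ to be saturated.

Consequently, $x(P^u_1)=0$. ∎

**Lemma 4.6.** *The market has property (P3).*

*Proof.* Give the prescribed payoffs to $s_v$, and give the rest of the blocks $P^v,Q,R$ to their other members. Put $A$ in state $1$, so that $r_1$ has a saturated member. The remaining blocks get the following states. In each case, we list a saturated member for the rules $r_2,\dots,r_7$ belonging to the vertex.

- The blocks $B^v,C^v,W^v,T^v,U^v$ get states $2,3,3,3,2$. The saturated members are $B^v_2,C^v_3,W^v_3,T^v_3,U^v_2,P^u_2$, the last one by the next item.
- Each in-neighbor $u$ of $v$ gets state $223313$. The saturated members are $B^u_2,C^u_3,W^u_3,P^u_2,T^u_1,U^u_3$.
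- Each other vertex $w$ gets state $111111$. The first member of each of its rules is saturated, and so is $P^w_1$.

Every rule has a saturated member, so the vector is admissible. ∎

**Theorem 4.7.** *For every $m\ge3$, there is an $m$-sided market with 21 agents per side, values in $\{0,1,2\}$, and a nonempty core that has no stable set. Moreover, $m$-Sided Stable Set is NP-hard for markets with values in $\{0,1,2\}$ and a nonempty core.*

*Proof.* By Lemmas 4.4–4.6, the market encodes $D$. It can be constructed in polynomial time. By Lemmas 4.1–4.3, its core is nonempty, and it has a stable set if and only if $D$ has a kernel. The directed triangle yields $3+3\cdot6=21$ blocks. ∎

### 4.3 Almost dominant diagonals

So far, some rules are worth twice as much as the diagonal. We now use long chains of rules, each of which exceeds the diagonal only slightly.

#### 4.3.1 The reduction

Fix $\varepsilon\in(0,1/6]$ and an odd integer $L\ge2/\varepsilon$. Let $\alpha:=\varepsilon/2$. For each arc $(u,v)$, we add a *chain* with its own *inner blocks* $T^1,\dots,T^{L-1}$. Within this chain, we write $T^0:=P^v$ and $T^L:=P^u$. The chain has the following rules, called *links*, each of value $1+\varepsilon$:
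$$
e_1=(T^1,P^v,R),\qquad e_2=(T^2,Q,T^1),\qquad e_3=(P^v,T^2,T^3),
$$
$$
e_j=\begin{cases}(T^{j-1},Q,T^j)&\text{if $j$ is even,}\\ (T^{j-1},T^j,R)&\text{if $j$ is odd,}\end{cases}\qquad\text{for }4\le j\le L.
$$

The member of $e_j$ in $T^{j-1}$ is its *tail*, and the member in $T^j$ is its *head*. The third member is its *support*. We will use the following facts.

- The support is $Q_2$ for even links, $P^v_1$ for $e_3$, and $R_3$ for all other odd links.
- The tail of $e_1$ is $P^v_2$, and the head of $e_L$ is $P^u_2$. We call $e_1$ and $e_L$ *end links*.
- Each inner block meets exactly one odd and one even link, and it does so in two different members.

#### 4.3.2 Correctness

**Lemma 4.8.** *The market has property (P1).*

*Proof.* We use two normal vectors, both of which saturate $Q_2$ and $R_3$. To impose a vector $z$ on a triple, we redistribute payoff within the blocks meeting that triple. We call these blocks *altered*. Recall that $1+\varepsilon\le7/6$.

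**Case 1:** *The triple is an even link or $(Q,Q,Q)$.*

For every vertex $w$, give $5/6$ to $P^w_1$ and $1/6$ to $P^w_2$. In each inner block, give $2/3$ to the member in the even link and $1/3$ to the member in the odd link. In an even link, head and tail together receive $4/3$. In an odd link, the support and either one of the other two members together receive at least $7/6$.

Now impose $z$. In every other even link, only the support is affected. In every odd link, at most one member is affected, and it is not the support. Hence all links are satisfied. The vertex triples are satisfied because $R_3$ remains saturated.

**Case 2:** *The triple is an odd link or a diagonal triple other than $(Q,Q,Q)$.*

For every vertex $w$, give $1/2$ to each of $P^w_1$ and $P^w_2$. In each inner block, give $2/3$ to the member in the odd link and $1/3$ to the member in the even link. Any two members of an odd link together receive at least $7/6$. In an even link, $Q_2$ and either one of the other two members together receive $4/3$.

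We will not alter $Q$. Thus, the vertex triples remain satisfied, and so does every link that meets at most one altered block.

If the triple is not an end link, then impose $z$ on it. Every other link meets at most one altered block.

If the triple is an end link, then it consists of $R_3$, some $P^w_2$, and a member of an inner block. Impose the same three totals on all end links containing $P^w_2$, so that each of them receives exactly $1+\varepsilon$. The altered blocks are $R$, $P^w$, and the inner blocks of these end links. Every other odd link meets at most one altered block, namely that of its support. Since $D$ has no loops, each chain has at most one altered inner block. Hence every even link also meets at most one altered block. ∎

**Lemma 4.9.** *The market has properties (P2) and (P3).*

*Proof.* For (P2), let $x$ be an admissible $v$-threat, and consider the chain of an arc $(u,v)$. Every support in this chain receives at most $\alpha<1$. Let $t_0:=x(P^v_1)>0$, and let $t_j$ be the payoff of the head of $e_j$. The tail of $e_j$ receives at most $1-t_{j-1}$.

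Suppose that $t_{j-1}>0$. Then neither the tail nor the support of $e_j$ is saturated. Thus, either $t_j=1$, or $e_j$ is satisfied and
$$t_j\ge(1+\varepsilon)-\alpha-(1-t_{j-1})=t_{j-1}+\alpha .$$
By induction, $t_j\ge\min\{1,j\alpha\}$ for all $j\ge1$. As $L\alpha\ge1$, the head $P^u_2$ of $e_L$ is saturated. Hence $x(P^u_1)=0$.

For (P3), give the prescribed payoffs to $s_v$, and give the rest of the blocks $P^v,Q,R$ to their other members. Saturate $P^u_2$ for every in-neighbor $u$ of $v$, and saturate $P^w_1$ for every remaining vertex $w\ne v$. Treat the inner blocks of each chain according to the vertex that its arc enters.

- If the arc enters $v$, then saturate the heads of $e_1,\dots,e_{L-1}$. The head of $e_L$ is already saturated.
- If the arc enters an in-neighbor of $v$, then saturate the tails of $e_2,\dots,e_L$. The tail of $e_1$ is already saturated.
- Otherwise, saturate the heads of $e_1,e_2$ and the tails of $e_4,\dots,e_L$. The support of $e_3$ is already saturated.

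In each case, we saturate exactly one member of every inner block, and every link has a saturated member. The resulting vector is therefore admissible. ∎

**Theorem 4.10.** *For every $m\ge3$ and every $\varepsilon>0$, there is an $m$-sided market that has a nonempty core, has a diagonal that is dominant up to a factor $1+\varepsilon$, and has no stable set. For fixed $m$ and $\varepsilon$, $m$-Sided Stable Set is NP-hard for markets with the first two properties.*

*Proof.* By decreasing $\varepsilon$, we may assume that it is rational and at most $1/6$. The market can then be constructed in polynomial time, and it encodes $D$ by Lemmas 4.8 and 4.9. The diagonal triples form an optimal matching with $d_i=1$ for all agents, and no value exceeds $1+\varepsilon$. Both claims follow from Lemmas 4.1–4.3, the first by taking $D$ to be the directed triangle. ∎

## 5 Conclusion

Of the two main theorems on stable sets of assignment games, the characterization of core stability extends to any number of sides. The existence theorem fails for three sides, and it fails arbitrarily close to the markets with a stable core.

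Several questions remain. First, we have not tried to minimize the counterexample, and we do not know how many agents per side are needed. Second, we prove no upper bound on the complexity of $m$-Sided Stable Set. Third, it would be interesting to know whether stable sets always exist under common economic restrictions, such as supermodular values.
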